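\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathscr Sm}
\newcommand{\PSh}{\mathscr P}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\sph}{\mathbb S}
\newcommand{\sus}{\Sigma^\infty}
\newcommand{\cA}{\mathscr A}
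\newcommand{\cB}{\mathscr B}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Homotopy invariance of motivic configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the stable motivic homotopy type of the configuration spaces,
ordered or unordered, of a smooth projective variety over any field
depends only on the $\AAA^1$-homotopy type of the variety.
No prime is inverted.
The proof rests on duality and on a motivic form of Atiyah's theorem on the
homotopy invariance of the tangent sphere bundle.
We bound the number of suspensions needed in characteristic zero,
and we show that the stable homotopy type of the variety is not enough.
\end{abstract}

\maketitle

\section*{Introduction}

A continuous map need not send distinct points to distinct points.
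So it is not clear how much of the space $\Conf_n(M)$ of $n$-tuples of distinct
points in a closed manifold $M$ is determined by the homotopy type of $M$,
and topologists have studied this question for a long time.
The lens spaces of Longoni and Salvatore \cite{LS} show that the homotopy type of
$\Conf_n(M)$ is not determined. Its stable homotopy type is,
by a theorem of Aouina and Klein \cite{AK}.

The same question arises in the homotopy theory of Morel and Voevodsky,
with smooth projective varieties in place of closed manifolds.
Many non-isomorphic varieties share an $\AAA^1$-homotopy
type.\footnote{For instance, over an algebraically closed field, all blow-ups of the plane
in a given number of distinct points do: see \cite{AM}.}
On the other hand, the stable motivic type of a configuration space determines invariants that
topology does not see, such as its Chow groups and its algebraic $K$-theory.
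The main result of this article (Theorem \ref{thm:main}) answers the stable question.

\begin{thm*}
Let $k$ be a field and let $X$, $Y$ be smooth projective $k$-schemes
which are $\AAA^1$-weakly equivalent.

Then for every integer $n$ and every subgroup $G$ of the symmetric group $\mathfrak S_n$,
there is an isomorphism in $\SH(k)$:
$$
\sus\big(\Conf_n(X)/G\big)_+ \simeq \sus\big(\Conf_n(Y)/G\big)_+.
$$
\end{thm*}

\noindent The quotients are taken in schemes. The cases $G=1$ and $G=\mathfrak S_n$
are those of ordered and unordered configurations.

The strategy comes from Malin's proof \cite{Mal} of the topological theorem.
Duality replaces the complement of the diagonals in $X^n$ by a Thom spectrum over $X^n$
relative to the diagonals. The latter is functorial, as every map preserves diagonals.
One is left with the problem of comparing the tangent bundles.

Two difficulties are specific to the algebraic setting.
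First, an $\AAA^1$-weak equivalence is in general not a morphism of schemes, and it does not
identify $\SH(X)$ with $\SH(Y)$. We show that it does identify the full subcategories of
spheres of virtual bundles. Duality characterizes the inverse of the tangent sphere by a universal
property in this subcategory, and this gives its invariance.
Second, motivic spectra do not satisfy \'etale descent, so that the scheme $\Conf_n(X)/G$ is not
the homotopy quotient of $\Conf_n(X)$ by $G$. An equivalence of the ordered spaces which commutes with
permutations would therefore not be sufficient. We work instead with the twisted forms of $X^n$
attached to all \'etale covers of degree $n$, using the norms of Bachmann and Hoyois.
Gysin triangles then bring us back to the quotient.

The other results of the article are the following:
\begin{itemize}
\item invariance of the tangent sphere (Th. \ref{thm:atiyah}),
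\item invariance of twisted configuration spaces (Th. \ref{thm:twisted}),
\item in characteristic $0$ and dimension $d$, it is enough to smash $nd+2$ times with $\PP^1$
 (Cor. \ref{cor:bound}),
\item the theorem fails if $X$ and $Y$ are only stably equivalent (Prop. \ref{prop:sharp}).
\end{itemize}
We do not decide whether the theorem holds without any suspension.

\subsubsection*{Organization of the paper}

Section 1 deals with Thom spectra. Section 1.1 extends them from schemes to presheaves,
and section 1.2 proves the invariance of the tangent sphere.

Section 2 deals with configurations. Twisted powers and their diagonals are introduced in
section 2.1, the duality statement is proved in section 2.2, and the main theorem in section 2.3.
Section 2.4 contains the bound on suspensions and the counterexample.

\subsubsection*{Further background and references}

In topology, the invariance of the tangent sphere bundle is due to Atiyah \cite{Ati}.
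Our argument follows the idea of describing it as a dualizing spectrum, due to Klein \cite{Kle}.
The equivariant form of the theorem of Aouina and Klein, which covers unordered configurations,
is due to Knudsen \cite{Knu} and Malin \cite{Mal}.
Resolutions of the union of the diagonals go back to Bendersky and Gitler \cite{BG};
for the use of the poset of partitions, see Petersen \cite{Pet}.

For a smooth complex projective variety, Kriz \cite{Kri} and Totaro \cite{Tot},
building on Fulton and MacPherson \cite{FM}, proved that the rational cohomology of $\Conf_n(X)$
is determined by the rational cohomology ring of $X$.
These results, like the topological ones, concern only the complex points.
In the motivic setting, Horel and Palmer \cite{HP} proved homological stability for the
\'etale motives of configuration spaces of the line. We know of no earlier answer to the question of
homotopy invariance, even for the integral Chow groups of unordered configuration spaces.
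The motivic Thom spectra and norms that we use are taken from \cite{BH}.

\section*{Notations and conventions}

The base field $k$ is arbitrary. A \emph{smooth scheme} is a smooth quasi-projective $k$-scheme.
For such a scheme $S$, we let $\Sm_S$ be the category of smooth quasi-projective $S$-schemes
and $\PSh(S)$ the $\infty$-category of presheaves of spaces on $\Sm_S$.
A presheaf is \emph{motivic} if it is an $\AAA^1$-invariant Nisnevich sheaf.
A map in $\PSh(S)$ is a \emph{motivic equivalence} if it induces an equivalence on spaces of maps to
every motivic presheaf. Thus $X$ and $Y$ are $\AAA^1$-weakly equivalent exactly when there are
motivic equivalences $X \rightarrow \cZ \leftarrow Y$ with $\cZ$ motivic.

We write $\SH(S)$ for the stable motivic $\infty$-category, $\unit$ for its unit,
$[-,-]$ for homotopy classes of maps, and $E^\vee$ for $\sHom(E,\unit)$.
For a smooth morphism $p:U \rightarrow S$, the left adjoint of $p^*$ is $p_\sharp$, and
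$\sus_S U_+=p_\sharp\unit$. The sphere $V/(V-0)$ of a vector bundle $V$ over $S$ defines an
invertible object $\sph^V$ of $\SH(S)$.

We use the following standard properties. See \cite{Ayo}, \cite[2.4.50]{CD} for the first three,
\cite[B.3]{BH} for the fourth and \cite[\S 3, 2.23]{MV} for the last.
\begin{enumerate}
\item[\textbf{(Loc)}] A closed immersion $i$ with open complement $j$ gives a cofiber sequence
 $j_\sharp j^* \rightarrow 1 \rightarrow i_*i^*$.
\item[\textbf{(BC)}] For $p$ projective, $p_*$ commutes with base change.
\item[\textbf{(Dual)}] For $p$ smooth and projective with relative tangent bundle $T$,
 there is an isomorphism $p_\sharp E \simeq p_*(\sph^T \otimes E)$, natural in $E$.
\item[\textbf{(Pt)}] Over a noetherian scheme of finite dimension, a motivic spectrum is zero if its
 pullback to every point is zero.
\item[\textbf{(Gys)}] A closed immersion of smooth schemes $Z \subset W$ with normal bundle $N$
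 gives a cofiber sequence in $\SH(k)$, the Gysin triangle:
$$\sus(W-Z)_+ \rightarrow \sus W_+ \rightarrow \sus\big(N/(N-Z)\big).$$
\end{enumerate}

\tableofcontents

\section{Thom spectra}

\subsection{Thom spectra of presheaves}

\begin{num} \label{num:sharp}
Let $S$ be a smooth scheme. For $\cA$ in $\PSh(S)$ we put
$$
\SH(\cA)=\lim_{U \rightarrow \cA} \SH(U),
$$
where $U$ runs over the objects $p_U:U \rightarrow S$ of $\Sm_S$ equipped with a map to $\cA$.
An object $E$ of this category is a compatible family $(E_U)$.
The pullback functor $\SH(S) \rightarrow \SH(\cA)$ has a left adjoint
$$
\cA_\sharp(E)=\colim_{U \rightarrow \cA} \ p_{U\sharp}E_U.
$$
A map $g:\cA \rightarrow \cB$ induces a morphism
\begin{equation} \label{eq:compare}
\cA_\sharp(g^*E) \rightarrow \cB_\sharp(E),
\end{equation}
natural in the object $E$ of $\SH(\cB)$. When $\cB$ and $E$ are fixed,
$\cA_\sharp(g^*E)$ is a colimit-preserving functor of the object $(\cA,g)$ of $\PSh(S)_{/\cB}$.
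\end{num}

\begin{num}
Let $K$ be the presheaf of algebraic $K$-theory spaces on $\Sm_S$.
It is motivic, because $S$ is regular.
The assignment $V \mapsto \sph^V$ extends to a map of presheaves from $K$ to the invertible
objects of $\SH$, which takes sums to tensor products (\cite[\S 16.2]{BH}).
So a map $\xi:\cA \rightarrow K$ determines an invertible object $\sph^\xi$ of $\SH(\cA)$.
\end{num}

\begin{df}
The \emph{Thom spectrum} of $\xi:\cA \rightarrow K$ is the object
$\Th_S(\cA;\xi)=\cA_\sharp(\sph^\xi)$ of $\SH(S)$.
\end{df}

The first assertion below is known (see \cite[\S 16]{BH}). We include its short proof.

\begin{lm} \label{lm:thom}
Let $g:\cA \rightarrow \cB$ be a motivic equivalence in $\PSh(S)$, and let
$\xi,\eta:\cB \rightarrow K$ be two maps.
\begin{enumerate}
\item The morphism $\Th_S(\cA;g^*\xi) \rightarrow \Th_S(\cB;\xi)$ is an isomorphism.
\item The map $g^*:[\sph^\xi,\sph^\eta]_{\SH(\cB)} \rightarrow
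 [g^*\sph^\xi,g^*\sph^\eta]_{\SH(\cA)}$ is bijective.
\end{enumerate}
\end{lm}
\begin{proof}
Fix an object $W$ of $\SH(S)$. The functor $\Map(\Th_S(-),W)$ takes colimits in $\PSh(S)_{/K}$ to limits,
so it is represented by a presheaf $\mathscr W \rightarrow K$.
The fiber of $\mathscr W(U) \rightarrow K(U)$ over a point $\zeta$ is
$\Map_{\SH(U)}(\sph^\zeta,p_U^*W)$.
These fibers satisfy Nisnevich descent and $\AAA^1$-invariance, and so does $K$.
Hence $\mathscr W$ is motivic.
Now $\Map(\Th_S(\cB;\xi),W)$ is the fiber over $\xi$ of
$$
\Map(\cB,\mathscr W) \rightarrow \Map(\cB,K),
$$
and $g$ induces an equivalence on both terms. This proves (1).

By adjunction, $[\sph^\xi,\sph^\eta]_{\SH(\cB)}=[\Th_S(\cB;\xi-\eta),\unit]$,
and likewise for $\cA$. Thus (2) follows from (1).
\end{proof}

\subsection{The tangent sphere}

\begin{num} \label{num:setting}
Let $X$ and $Y$ be smooth projective $k$-schemes, and consider motivic equivalences in $\PSh(k)$
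$$
X \xrightarrow{\ u\ } \cZ \xleftarrow{\ v\ } Y
$$
with $\cZ$ motivic. As $K$ is motivic, there are maps $\alpha,\beta:\cZ \rightarrow K$,
unique up to homotopy, such that $u^*\alpha$ and $v^*\beta$ are the classes of the tangent
bundles $T_X$ and $T_Y$. We do not claim that $\alpha$ and $\beta$ agree. Their spheres do:
\end{num}

\begin{thm} \label{thm:atiyah}
With these notations, $\sph^\alpha \simeq \sph^\beta$ in $\SH(\cZ)$. In particular,
$$
\sph^{T_X} \simeq \sph^{u^*\beta} \quad \text{in } \SH(X).
$$
\end{thm}
\begin{proof}
Let $\mathscr T$ be the full subcategory of the homotopy category of $\SH(\cZ)$ whose objects are
the $\sph^\xi$, for $\xi:\cZ \rightarrow K$. Consider the functor
$$
h:\mathscr T \rightarrow \mathrm{Ab}, \qquad E \mapsto [\unit,\cZ_\sharp(E)]_{\SH(k)}.
$$
Its definition involves neither $X$ nor $Y$. Let $p$ be the structural morphism of $X$.
We have isomorphisms, natural in the object $E$ of $\mathscr T$:
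$$
h(E)
\stackrel{(a)}\simeq [\unit,p_\sharp u^*E]
\stackrel{(b)}\simeq [\unit,p_*(\sph^{T_X} \otimes u^*E)]
\simeq [u^*\sph^{-\alpha},u^*E]
\stackrel{(c)}\simeq [\sph^{-\alpha},E].
$$
Here (a) is induced by \eqref{eq:compare}, which is invertible by Lemma \ref{lm:thom}(1);
(b) is \textbf{(Dual)}; and (c) is Lemma \ref{lm:thom}(2).

So $h$ is corepresented by the object $\sph^{-\alpha}$ of $\mathscr T$.
The same argument applied to $Y$ shows that it is corepresented by $\sph^{-\beta}$.
By the Yoneda lemma these two objects are isomorphic, and so are their inverses.
\end{proof}

\section{Configuration spaces}

We fix an integer $n \geq 2$, the main theorem being trivial for smaller $n$.
In sections 2.1 and 2.2 we also fix a smooth scheme $S$ and a finite \'etale morphism
$\pi:S' \rightarrow S$ of degree $n$.

\subsection{Twisted powers}

\begin{df}
Let $\cA$ be a Nisnevich sheaf in $\PSh(k)$. Its \emph{twisted power} is the presheaf $R(\cA)$
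on $\Sm_S$ given by
$$
R(\cA)(U)=\cA(U \times_S S').
$$

If $X$ is a smooth projective $k$-scheme, $R(X)$ is the Weil restriction of $X \times S'$ along $\pi$.
It is smooth and projective over $S$. The \emph{twisted configuration space}
$\Conf_\pi(X)$ is the open subscheme of $R(X)$ which classifies the maps
$U \times_S S' \rightarrow X$ that are injective on every geometric fiber over $U$.
\end{df}

When $\pi$ is the trivial cover, these two schemes are $X^n \times S$ and $\Conf_n(X) \times S$.

\begin{num} \label{num:simplicial}
We now describe the diagonals in a way that makes sense for any sheaf.
Let $\Pi$ be the finite \'etale $S$-scheme whose geometric fibers are the sets of partitions of the
fibers of $\pi$, the partition into singletons being excluded.
We write $\lambda \leq \mu$ when $\lambda$ refines $\mu$.
For $q \geq 0$, let $F_q$ be the finite \'etale $S$-scheme of chains
$\lambda_0 \leq \dots \leq \lambda_q$ in $\Pi$. Let $Q_q \rightarrow F_q$ be the finite \'etale scheme of
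blocks of $\lambda_q$; it is a quotient of $F_q \times_S S'$.
Put $F_{-1}=S$ and $Q_{-1}=S'$. We define
$$
R_q(\cA)(U)=\coprod_{\varphi \in F_q(U)} \cA(\varphi^*Q_q).
$$
The last partition of a subchain refines the last partition of the chain, which gives a surjection
between the schemes of blocks. Restriction along these surjections makes $R_\bullet(\cA)$
a simplicial presheaf, augmented to $R_{-1}(\cA)=R(\cA)$ and functorial in $\cA$.

For a smooth projective $k$-scheme $X$, each $R_q(X)$ is a smooth projective $S$-scheme. We denote by
$$
a_q:R_q(X) \rightarrow R(X)
$$
the augmentation. When $\pi$ is trivial, $a_q$ is the disjoint union, over all chains, of the inclusions of
the diagonals of $X^n \times S$ defined by $\lambda_q$. By \'etale descent, $a_q$ is always finite and unramified,
and its image is the complement of $\Conf_\pi(X)$.
\end{num}

\begin{lm} \label{lm:weil}
If $\cA \rightarrow \cB$ is a motivic equivalence of Nisnevich sheaves in $\PSh(k)$,
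then $R_q(\cA) \rightarrow R_q(\cB)$ is a motivic equivalence for every $q \geq -1$.
\end{lm}
\begin{proof}
The functor $R_q$ is the composite of three functors: restriction from $\Sm_k$ to $\Sm_{Q_q}$,
direct image along $Q_q \rightarrow F_q$, and the left adjoint of restriction along $F_q \rightarrow S$.
The first and the last preserve motivic equivalences, being attached to smooth morphisms,
and the first preserves sheaves.
The direct image along a finite morphism preserves motivic equivalences between Nisnevich sheaves,
by \cite[\S 3, 2.12]{MV} (see also \cite[\S\S 2--3]{BH}).
\end{proof}

\begin{num} \label{num:transfer}
The direct image of vector bundles along $U \times_S S' \rightarrow U$ defines a map of presheaves
$R(K) \rightarrow K$. To any $\xi:\cA \rightarrow K$ we attach the composite
$$
\xi^\pi:R(\cA) \xrightarrow{R(\xi)} R(K) \rightarrow K,
$$
and we use the same symbol for its restriction to $R_q(\cA)$.

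Suppose $\cA=X$ is a smooth projective scheme. Let $\rho:R(X) \times_S S' \rightarrow R(X)$ be the
projection and $e:R(X) \times_S S' \rightarrow X$ the evaluation. Then $\xi^\pi=\rho_*e^*\xi$.
In particular, $(T_X)^\pi$ is the tangent bundle of $R(X)$ over $S$.
\end{num}

\begin{df}
Let $\cA$ be a Nisnevich sheaf in $\PSh(k)$ and $\xi:\cA \rightarrow K$ a map.
We let $\Phi(\cA,\xi)$ be the cofiber in $\SH(S)$ of the morphism
$$
\colim_{[q] \in \Delta^{op}} \Th_S\big(R_q(\cA);-\xi^\pi\big)
 \longrightarrow \Th_S\big(R(\cA);-\xi^\pi\big).
$$
\end{df}

This object has two invariance properties.

\begin{prop} \label{prop:invariance}
\begin{enumerate}
\item Let $g:\cA \rightarrow \cB$ be a motivic equivalence of Nisnevich sheaves and
 $\xi:\cB \rightarrow K$ a map. Then $\Phi(\cA,g^*\xi) \simeq \Phi(\cB,\xi)$.
\item Let $X$ be a smooth projective $k$-scheme and $\xi,\eta:X \rightarrow K$ two maps such that
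 $\sph^\xi \simeq \sph^\eta$ in $\SH(X)$. Then $\Phi(X,\xi) \simeq \Phi(X,\eta)$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $g$ induces a map of augmented simplicial presheaves over $K$.
By Lemmas \ref{lm:weil} and \ref{lm:thom}(1), it is an isomorphism on Thom spectra in each degree.
This gives (1).

For (2) we use the notations of \ref{num:transfer}. Since $\rho$ is finite \'etale,
there is a symmetric monoidal functor
$$
\rho_\otimes:\SH(R(X) \times_S S') \rightarrow \SH(R(X)),
$$
the norm, such that $\rho_\otimes(\sph^V) \simeq \sph^{\rho_*V}$ for every vector bundle $V$
(\cite[\S 4]{BH}). The class of $\xi$ in $K_0(X)$ is a difference of vector bundles, so
$$
\sph^{\xi^\pi} \simeq \rho_\otimes e^*\sph^\xi,
$$
and likewise for $\eta$. The hypothesis thus gives $\sph^{-\xi^\pi} \simeq \sph^{-\eta^\pi}$
in $\SH(R(X))$.

Finally, the diagram which defines $\Phi(X,\xi)$ is the image of the augmented simplicial object
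$R_\bullet(X)$ of $\PSh(S)_{/R(X)}$ under the functor of \ref{num:sharp} attached to the object
$E=\sph^{-\xi^\pi}$. Isomorphic objects $E$ give isomorphic functors, which proves (2).
\end{proof}

\subsection{Duality}

In the next two statements, $X$ is a smooth projective $k$-scheme. We denote by
$p:R(X) \rightarrow S$ the projection and by $j:\Conf_\pi(X) \rightarrow R(X)$ the open immersion.

\begin{lm} \label{lm:resolution}
For every object $E$ of $\SH(R(X))$, there is a fiber sequence
$$
j_\sharp j^*E \longrightarrow E \longrightarrow \Tot\big(a_{\bullet*}a_\bullet^*E\big).
$$
\end{lm}
\begin{proof}
The degeneracy maps of $R_\bullet(X)$ are open and closed immersions.
A strictly increasing chain in $\Pi$ has at most $n-1$ terms, so their images cover $R_q(X)$ for
$q \geq n-1$. Hence the normalized terms of the cosimplicial object vanish in these degrees, and its
totalization is the finite limit $\Tot_{n-2}$. The same is true after any base change.
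By \textbf{(BC)}, the formation of the fiber $F$ of $E \rightarrow \Tot(a_{\bullet*}a_\bullet^*E)$
therefore commutes with pullback along any morphism to $R(X)$.

The schemes $R_q(X)$, $q \geq 0$, are empty over $\Conf_\pi(X)$. So $j^*F \simeq j^*E$.
By \textbf{(Loc)} and \textbf{(Pt)}, it remains to prove that $F$ vanishes at each point $x$ outside
$\Conf_\pi(X)$.

Let $\kappa$ be the residue field of $x$. The point $x$ is a map from $S'_\kappa$ to $X$.
Its geometric fibers form a partition $\lambda_x$, which is invariant under the Galois group and is not the
partition into singletons. So $\lambda_x$ is a $\kappa$-point of $\Pi$.
By the description of $a_q$ in \ref{num:simplicial}, the fiber of $R_\bullet(X)$ over $x$ is the nerve of
the ordered finite \'etale $\kappa$-scheme
$$
\{\lambda \in \Pi_\kappa \mid \lambda \leq \lambda_x\}.
$$
Appending $\lambda_x$ to a chain defines an extra degeneracy on this nerve, over $\kappa$.
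The augmented cosimplicial object obtained at $x$ is thus split, hence a limit diagram. This shows $x^*F=0$.
\end{proof}

\begin{prop} \label{prop:duality}
There is an isomorphism in $\SH(S)$:
$$
\sus_S \Conf_\pi(X)_+ \simeq \Phi(X,T_X)^\vee.
$$
\end{prop}
\begin{proof}
Let $T=(T_X)^\pi$ be the tangent bundle of $p$.
Consider an $S$-morphism $a:U \rightarrow R(X)$ with $U$ in $\Sm_S$, and an object $W$ of $\SH(S)$.
The projection formula for $p_{U\sharp}$ gives
\begin{align*}
\Map\big(W,\Th_S(U;-a^*T)^\vee\big)
 &\simeq \Map\big(p_{U\sharp}(p_U^*W \otimes a^*\sph^{-T}),\unit\big) \\
 &\simeq \Map\big(p_U^*W,a^*\sph^T\big)
 \simeq \Map\big(W,p_*a_*a^*\sph^T\big),
\end{align*}
naturally in $W$ and in $(U,a)$. The functor $(-)^\vee$ takes colimits to limits, and $p_*$ preserves
limits. So $\Phi(X,T_X)^\vee$ is the image under $p_*$ of the fiber of
$\sph^T \rightarrow \Tot(a_{\bullet*}a_\bullet^*\sph^T)$.
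Using Lemma \ref{lm:resolution}, the projection formula for $j_\sharp$, and \textbf{(Dual)}, we get:
$$
\Phi(X,T_X)^\vee \simeq p_*j_\sharp j^*\sph^T \simeq p_*(\sph^T \otimes j_\sharp\unit)
 \simeq p_\sharp j_\sharp \unit.
$$
The last term is $\sus_S \Conf_\pi(X)_+$.
\end{proof}

\begin{thm} \label{thm:twisted}
Let $X$ and $Y$ be $\AAA^1$-weakly equivalent smooth projective $k$-schemes.
Let $\pi$ be a finite \'etale cover of degree $n$ of a smooth scheme $S$.

Then $\sus_S\Conf_\pi(X)_+ \simeq \sus_S\Conf_\pi(Y)_+$ in $\SH(S)$.
\end{thm}
\begin{proof}
With the notations of \ref{num:setting}, we have isomorphisms
$$
\Phi(X,T_X) \stackrel{(a)}\simeq \Phi(X,u^*\beta)
 \stackrel{(b)}\simeq \Phi(\cZ,\beta) \stackrel{(c)}\simeq \Phi(Y,T_Y).
$$
Indeed, (a) follows from Theorem \ref{thm:atiyah} and Proposition \ref{prop:invariance}(2),
while (b) and (c) are Proposition \ref{prop:invariance}(1) for $u$ and $v$.
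We conclude by taking duals and applying Proposition \ref{prop:duality}.
\end{proof}

\subsection{Quotients}

\begin{num} \label{num:connectivity}
Let $\SH(k)_{\geq c}$ be the subcategory of $\SH(k)$ generated under colimits and extensions by the
objects $\sus W_+ \otimes \mathbb G_m^{\otimes i}[c]$, for $W$ a smooth scheme and $i$ any integer.
The Thom spectrum of a vector bundle of rank at least $c$ over a smooth scheme belongs to it:
this is clear for a trivial bundle, and follows in general by Zariski descent.

We need one consequence of the stable connectivity theorem of Morel \cite{Mor}, valid over any field
(see \cite[2.4]{Hoy}, and \cite{HK} for the geometric input over finite fields).
For a smooth scheme $W$,
\begin{equation} \label{eq:vanishing}
[\sus W_+,E]=0 \quad \text{if } E \in \SH(k)_{\geq c} \text{ and } c>\dim W.
\end{equation}
\end{num}

\begin{num} \label{num:approx}
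Fix a subgroup $G$ of $\mathfrak S_n$ and an integer $m \geq 1$.
The group $G$ acts freely on $\Conf_n(\AAA^m)$. We consider the cover
$$
\pi:S'=\big(\Conf_n(\AAA^m) \times \{1,\dots,n\}\big)/G \longrightarrow S=\Conf_n(\AAA^m)/G.
$$
For a smooth projective $k$-scheme $X$, we then have
$$
\Conf_\pi(X)=\big(\Conf_n(X) \times \Conf_n(\AAA^m)\big)/G,
$$
and the first projection induces a morphism $f_X:\Conf_\pi(X) \rightarrow \Conf_n(X)/G$
of smooth schemes.
\end{num}

\begin{lm} \label{lm:gysin}
The cofiber of $\sus(f_X)_+$ belongs to $\SH(k)_{\geq m}$.
\end{lm}
\begin{proof}
Put $V=\big(\Conf_n(X) \times (\AAA^m)^n\big)/G$. As $G$ acts freely on $\Conf_n(X)$, this is a vector
bundle over $\Conf_n(X)/G$, and the two schemes have the same suspension spectrum.
Let $V_r \subset V$ be the open subscheme where the $n$ points of $\AAA^m$ take at least $r$ distinct
values. Then
$$
\Conf_\pi(X)=V_n \subset V_{n-1} \subset \dots \subset V_1=V.
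$$
Let $r<n$, and give $V_r-V_{r+1}$ its reduced structure. Its pullback to the \'etale cover
$\Conf_n(X) \times (\AAA^m)^n$ of $V$ is a disjoint union of copies of
$\Conf_n(X) \times \Conf_r(\AAA^m)$, indexed by the partitions with $r$ blocks.
So it is a smooth closed subscheme of $V_r$, of codimension $(n-r)m \geq m$.
By \textbf{(Gys)}, the cofiber of $\sus(V_{r+1})_+ \rightarrow \sus(V_r)_+$ is the Thom spectrum of its
normal bundle, which belongs to $\SH(k)_{\geq m}$. The lemma follows, since this subcategory is stable
under extensions.
\end{proof}

\begin{thm} \label{thm:main}
Let $X$ and $Y$ be $\AAA^1$-weakly equivalent smooth projective $k$-schemes, and let $G$ be a subgroup of
$\mathfrak S_n$.

Then $\sus(\Conf_n(X)/G)_+ \simeq \sus(\Conf_n(Y)/G)_+$ in $\SH(k)$.
\end{thm}
\begin{proof}
Call these two objects $A_X$ and $A_Y$. Let $d$ be an upper bound for the dimensions of $X$ and $Y$,
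and take $m=nd+2$ in \ref{num:approx}. Let $s$ be the structural morphism of $S$.
Applying $s_\sharp$ to the isomorphism of Theorem \ref{thm:twisted}, we identify
$\sus\Conf_\pi(X)_+$ and $\sus\Conf_\pi(Y)_+$ with one object $C$ of $\SH(k)$.
The morphisms $f_X$ and $f_Y$ give a diagram
$$
A_X \longleftarrow C \longrightarrow A_Y.
$$
By Lemma \ref{lm:gysin}, the fibers and cofibers of both arrows belong to $\SH(k)_{\geq nd+1}$.
Let $A$ be either $A_X$ or $A_Y$. It is the suspension spectrum of a smooth scheme of dimension at most
$nd$, so \eqref{eq:vanishing} shows that the maps
$$
[A,A_X] \longleftarrow [A,C] \longrightarrow [A,A_Y]
$$
are bijective. Thus $A_X$ and $A_Y$ represent the same functor on the full subcategory of the homotopy
category formed by these two objects. Hence they are isomorphic.
\end{proof}

\begin{cor}
Under the same assumptions, $\Conf_n(X)/G$ and $\Conf_n(Y)/G$ have isomorphic Voevodsky motives with
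integral coefficients. They have isomorphic cohomology groups for every theory represented in $\SH(k)$.
This applies to Chow groups, higher Chow groups, algebraic $K$-theory and $MGL$-cohomology.
\end{cor}

\noindent These are isomorphisms of groups. We make no claim about products.

\begin{ex}
Let $k$ be algebraically closed. By the classification of Asok and Morel \cite{AM}, the $\AAA^1$-homotopy
type of a smooth projective rational surface is determined by its Picard lattice.
So this lattice determines the stable motivic type of all the configuration spaces of the surface.
For instance, those of a smooth cubic surface do not vary with the moduli of the surface.
\end{ex}

\subsection{Complements}

\subsubsection{The number of suspensions}

\begin{num} \label{num:freudenthal}
Write $\Sigma_{\PP}$ for the smash product with $(\PP^1,\infty)$ on pointed motivic spaces,
and $\Omega_\PP$ for its right adjoint. We use the following case of the Freudenthal suspension theorem of
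Asok, Bachmann and Hopkins \cite{ABH}. Assume $k$ has characteristic $0$. Let $W$ be a smooth scheme,
$r \geq 2$ an integer and $B=\Sigma_\PP^r W_+$. Then the fiber of
$B \rightarrow \Omega_\PP\Sigma_\PP B$ is $(2r-2)$-connected.\footnote{In their terms,
$B$ is weakly $(2r,r)$-cellular and the fiber is weakly $(4r-1,2r)$-cellular.}
\end{num}

\begin{cor} \label{cor:bound}
In Theorem \ref{thm:main}, assume that $k$ has characteristic $0$ and that $X$ and $Y$ have dimension at most $d$.

Then for every $r \geq nd+2$, the pointed motivic spaces $\Sigma_\PP^r(\Conf_n(X)/G)_+$ and
$\Sigma_\PP^r(\Conf_n(Y)/G)_+$ are equivalent.
\end{cor}
\begin{proof}
Let $A$ and $B$ each be one of these two spaces, say $A=\Sigma_\PP^rW_+$.
The reduced Nisnevich cohomology of $A$ with coefficients in a strictly $\AAA^1$-invariant sheaf is a
direct summand of the cohomology of $(\PP^1)^r \times W$. So it vanishes in degrees greater than $r+nd$,
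and in particular in degrees at least $2r-1$.

The map of \ref{num:freudenthal} is a map of simply connected motivic spaces, and the homotopy sheaves of
its fiber vanish in degrees below $2r-1$. Obstruction theory along its Moore--Postnikov tower shows that
$[A,B] \rightarrow [\Sigma_\PP A,\Sigma_\PP B]$ is bijective. The same holds for all further
suspensions. As $A$ is compact, $[\sus A,\sus B]$ is the colimit of these sets
(\cite[5.2]{Voe}). Thus $\sus$ is fully faithful on the homotopy category formed by our two spaces,
and Theorem \ref{thm:main} gives the result.
\end{proof}

\subsubsection{Stable equivalences}

It remains to show that the hypothesis of Theorem \ref{thm:main} cannot be made stable, although its
conclusion is. We take $k=\CC$. The first lemma is a special case of the computations of
\cite{BG}, \cite{Kri}, \cite{Tot}; we prove it in the form that we need.

\begin{lm} \label{lm:betti}
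Let $X$ be a smooth complex projective variety whose cohomology ring $H=H^*(X(\CC),\QQ)$ is concentrated in
even degrees. Then the sum of the odd Betti numbers of $\Conf_3(X)(\CC)$ is the dimension over $\QQ$ of the
module of K\"ahler differentials $\Omega^1_{H/\QQ}$.
\end{lm}
\begin{proof}
By Poincar\'e duality we may use cohomology with compact support.
Let $D_{12},D_{13},D_{23}$ be the three diagonals of $X^3$ and $D$ their intersection.
The extension by zero of the constant sheaf on $\Conf_3(X)$ is resolved by
$$
\QQ_{X^3} \rightarrow \QQ_{D_{12}} \oplus \QQ_{D_{13}} \oplus \QQ_{D_{23}} \rightarrow \QQ_D^3/\QQ_D.
$$
The associated spectral sequence has three columns and only even rows, so it degenerates at $E_2$.
The odd cohomology is therefore the middle homology of the complex
$$
H^{\otimes 3} \rightarrow (H^{\otimes 2})^3 \rightarrow H^3/H.
$$
Let $I_{ab} \subset H^{\otimes 3}$ be the kernel of restriction to $D_{ab}$, and let
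$J \subset H^{\otimes 2}$ be the kernel of multiplication.
A cycle is a triple of classes with the same restriction to $D$.
The kernel of restriction from $X^3$ to $D$ is $I_{12}+I_{13}$. So, modulo boundaries, we can make the
first two classes zero. The third then lies in $J$, and is well defined modulo the image of
$I_{12} \cap I_{13}$.

Write $H^{\otimes 3}=H^{\otimes 2} \otimes_H H^{\otimes 2}$, the tensor product being over the first factor.
Since $H^{\otimes 2}=H \oplus J$, we get $I_{12} \cap I_{13}=J \otimes_H J$, whose restriction to $D_{23}$ is
$J^2$. The middle homology is thus $J/J^2=\Omega^1_{H/\QQ}$.
\end{proof}

\begin{lm} \label{lm:torsion}
Let $B=\PP^1 \times \PP^1$. There is an integer $m>0$ such that
$\sph^{\cO(m,m)} \simeq \sph^{\cO}$ in $\SH(B)$.
\end{lm}
\begin{proof}
Let $P$ be the group of isomorphism classes of objects of $\SH(B)$ which are Nisnevich locally isomorphic
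to $\unit$. We first check that $P$ is a torsion group. By Nisnevich descent, and since $\dim B=2$, it has a
filtration whose two graded pieces are subquotients of
$$
H^1_{Nis}\big(B,\pi_0(\unit)^\times\big) \quad \text{and} \quad H^2_{Nis}\big(B,\pi_1(\unit)\big),
$$
where $\pi_i(\unit)$ is the $i$-th homotopy sheaf in weight $0$.
It is enough to see that both coefficient sheaves are torsion.

Over $\CC$ the rational sphere represents rational motivic cohomology (\cite[\S 16.2]{CD}), which vanishes
in weight $0$ and degree $-1$. So $\pi_1(\unit)$ is torsion.
By Morel's theorem \cite{Mor2}, $\pi_0(\unit)$ is the unramified Grothendieck--Witt sheaf. Its sections
over a connected smooth scheme with function field $F$ embed in $GW(F)$. As $-1$ is a square in $F$,
an element $z$ of rank $0$ in $GW(F)$ satisfies $2z=0$ and $z^2=0$: this is true for the generators
$\langle a \rangle-1$, hence for their sums. Every unit has the form $\pm 1+z$, so its square is $1$.

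Now put $x=[\cO(1,0)]-1$ and $y=[\cO(0,1)]-1$ in $K_0(B)$. The spheres of $x$, $y$ and $xy$ belong to $P$.
Let $m$ be a common multiple of their orders. Since $x^2=y^2=0$, we have
$[\cO(m,m)]-1=mx+my+m^2xy$, and the lemma follows.
\end{proof}

\begin{prop} \label{prop:sharp}
There are smooth complex projective threefolds $X$ and $Y$ such that $\sus X_+ \simeq \sus Y_+$ in
$\SH(\CC)$, while $\Conf_3(X)$ and $\Conf_3(Y)$ have different Betti numbers.
In particular, $\sus\Conf_3(X)_+$ and $\sus\Conf_3(Y)_+$ are not isomorphic.
\end{prop}
\begin{proof}
With $B$ and $m$ as in Lemma \ref{lm:torsion}, let $X$ and $Y$ be the projective completions over $B$ of the
line bundles $\cO$ and $\cO(m,m)$.
In the projective completion of a line bundle $L$, the complement of the zero section is a line bundle over
$B$. So the Gysin triangle of the zero section is split by the projection to $B$, and the suspension
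spectrum of the completion is $\sus B_+ \oplus \Th_\CC(B;L)$.
Lemma \ref{lm:torsion} then gives $\sus X_+ \simeq \sus Y_+$.

By the projective bundle formula, after completing a square and rescaling a generator, the rational
cohomology rings are
$$
H_\epsilon=\QQ[a,b,c]/(a^2,\ b^2,\ c^2-\epsilon ab),
$$
with $\epsilon=0$ for $X$ and $\epsilon=1$ for $Y$. Give $a,b,c$ degree $1$. Then $H_\epsilon$ has
dimensions $1,3,3,1$ in degrees $0,1,2,3$. Its module of differentials is the quotient of the free module on
$da,db,dc$, which has dimension $24$, by the submodule generated by
$$
a\,da, \qquad b\,db, \qquad w=2c\,dc-\epsilon(a\,db+b\,da).
$$
Grade this submodule by the degree of the coefficients. It has dimension $3$ in degree $1$, and
dimension $3$ in degree $3$. In degree $2$ it is spanned by the six independent elements
$$
ab\,da, \quad ac\,da, \quad ab\,db, \quad bc\,db, \quad ac\,dc, \quad bc\,dc
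$$
together with $cw=\epsilon(2ab\,dc-ac\,db-bc\,da)$. So its total dimension is $12+\epsilon$.
By Lemma \ref{lm:betti}, the odd Betti numbers of $\Conf_3(X)$ add up to $12$, and those of
$\Conf_3(Y)$ add up to $11$. The last assertion follows by complex realization.
\end{proof}

\end{document}
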